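\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\chicr}{\chi_{\mathrm{cr}}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\db}{\overline{d}}

\begin{document}
\title{A short proof of the Ore-type theorem for $H$-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $H$-tiling is a family of vertex-disjoint copies of a graph $H$. Gao, Guo, Wang, and Zhang recently proved a conjecture of K\"uhn, Osthus, and Treglown: if any two nonadjacent vertices of an $n$-vertex graph have degree sum at least $2(1-1/\chicr(H))n$, where $\chicr$ is the critical chromatic number, then some $H$-tiling misses at most $C(H)$ vertices. We give a short proof by applying linear programming duality to a small random sample of a maximum tiling. The proof needs neither the Regularity Lemma nor the Blow-up Lemma, and it relies on no earlier tiling theorem.
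\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Tilings under minimum degree conditions}

Let $H$ be a graph with at least one edge. A family of vertex-disjoint copies of $H$ in a graph $G$ is an \emph{$H$-tiling}, and it is an \emph{$H$-factor} if no vertex of $G$ is left uncovered. Hajnal and Szemer\'edi~\cite{HS} found the minimum degree that forces a $K_k$-factor. Alon and Yuster~\cite{AY} gave an asymptotic bound for arbitrary $H$ in terms of $\chi(H)$, and Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} reduced its error term to a constant.

When a few vertices may stay uncovered, the threshold is governed by the \emph{critical chromatic number}
\[
\chicr(H)=(\chi(H)-1)\frac{|H|}{|H|-\sigma(H)},
\]
where $\sigma(H)$ is the least size of a color-class over all proper $\chi(H)$-colorings of $H$. Koml\'os~\cite{Kom} proved the following theorem with $o(n)$ in place of $C$ and conjectured the stronger form.

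\begin{thm}[Shokoufandeh and Zhao~\cite{SZ}]\label{thm:SZ}
For every $H$ there is a constant $C$ such that each $n$-vertex graph with minimum degree at least $(1-1/\chicr(H))n$ has an $H$-tiling that misses at most $C$ vertices.
\end{thm}

\subsection{Tilings under Ore-type conditions}

An \emph{Ore-type} condition, named after~\cite{Ore}, restricts only the degree sums of nonadjacent pairs. Kierstead and Kostochka~\cite{KK} extended the Hajnal--Szemer\'edi theorem to this setting. K\"uhn, Osthus, and Treglown~\cite{KOT} did the same for the theorem of Koml\'os, and conjectured that Theorem~\ref{thm:SZ} extends as well. Their conjecture was recently settled.

\begin{thm}[Gao, Guo, Wang, and Zhang~\cite{GGWZ}]\label{thm:main}
For every $H$ there is a constant $C=C(H)$ with the following property. If an $n$-vertex graph $G$ satisfies
\[
d(x)+d(y)\ge 2\left(1-\frac1{\chicr(H)}\right)n
\]
for all distinct nonadjacent $x$ and $y$, then some $H$-tiling of $G$ misses at most $C$ vertices.
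\end{thm}

The statement in~\cite{GGWZ} is for large $n$, which is equivalent, since $C$ may be increased. The proof there follows~\cite{SZ}. It uses the Regularity Lemma, the Blow-up Lemma, maximal clique-covers and the Kierstead--Kostochka theorem, and it builds the tiling separately in a general case, two extremal cases and a balanced case.

In this paper we give a short proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:SZ}. After one greedy step, we take a maximum tiling and bound its leftover by summing a single linear inequality. The only results quoted are the four classical ones in Section~\ref{sec:tools}.

Several ingredients come from earlier work. The reduction to bottle-graphs is due to Koml\'os~\cite{Kom}. Stars are used to shrink oversized sparse sets in~\cite{SZ,GGWZ}. Testing a dual weighting on a greedily chosen clique is an idea found in Keevash and Mycroft~\cite{KM} and in Martin, Mycroft, and Skokan~\cite{MMS}. Our use of it is closest to that of Hladk\'y, Hu, and Piguet~\cite{HHP}, who proved Koml\'os's theorem and a stability version in this way. Lang~\cite{Lang} replaces regularity by blow-ups of random samples, and enlarging a matching by means of repeated adjacency patterns is familiar from hypergraph problems, see~\cite{HPS}. What we add is a sample that also represents rare kinds of tiles, with one dual constraint for each sampled tile. This is what yields a constant leftover in place of $o(n)$.

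\subsection{Notation}

For a vertex $v$ and a set $X$ of vertices of $G$, we write $d(v,X)=|N(v)\cap X|$, and $e(X)$ is the number of edges of $G[X]$. We put $\Nb(v)=V(G)\setminus N(v)$, so that $v\in\Nb(v)$, and $\db(v)=|\Nb(v)|$. Without a subscript, these symbols always refer to the whole graph $G$. An \emph{$\omega$-star} is a copy of $K_{1,\omega}$, and $K_p(\omega)$ has $p$ classes of size $\omega$ and all edges between different classes. We write $[p]=\{1,\dots,p\}$, and $f(X)=\sum_{x\in X}f(x)$ for a function $f$ on vertices.

\subsection{Main theorem and structure of the paper}

Let $k\ge2$ and $1\le\sigma\le\omega$. The \emph{bottle-graph} with these parameters is the complete $k$-partite graph with $k-1$ classes of size $\omega$ and one class, the \emph{neck}, of size $\sigma$. We shall prove the following.

\begin{thm}\label{thm:bottle}
Let $H$ be a bottle-graph, of order $h=(k-1)\omega+\sigma$. There is a constant $C$ such that every graph $G$ on $hm$ vertices, where $m$ is a positive integer, with
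\begin{equation}\label{eq:ore}
\db(x)+\db(y)\le 2\omega m\qquad\text{for all distinct nonadjacent }x,y
\end{equation}
contains at least $m-C$ vertex-disjoint copies of $H$.
\end{thm}

To deduce Theorem~\ref{thm:main} for a $k$-chromatic graph $H_0$, color $H_0$ so that one class has size $\sigma(H_0)$. Take $k-1$ copies of $H_0$, unite their smallest classes, and distribute the other classes cyclically over $k-1$ sets. This gives an $H_0$-factor of the bottle-graph $H$ with $\sigma=(k-1)\sigma(H_0)$ and $\omega=|H_0|-\sigma(H_0)$. Since $h/\omega=\chicr(H_0)$, the hypothesis of Theorem~\ref{thm:main} reads $\db(x)+\db(y)\le2\omega n/h$. Add fewer than $h$ universal vertices to $G$, so that its order becomes a multiple $hm$ of $h$. This does not change $\db$, so~\eqref{eq:ore} holds. Apply Theorem~\ref{thm:bottle} and discard the copies that contain a new vertex. At most $h(C+h)$ vertices are left uncovered.

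Section~\ref{sec:tools} lists the tools, and Section~\ref{sec:sketch} sets up and outlines the proof of Theorem~\ref{thm:bottle}. The proof itself occupies Sections~\ref{sec:sparse} and~\ref{sec:weights}.

\section{Tools}\label{sec:tools}

\begin{lemma}[Erd\H{o}s and Stone~\cite{ES}]\label{lem:ES}
Let $p,\omega\ge1$ be integers and let $\varepsilon>0$. For large $n$, every $n$-vertex graph of average degree at least $(1-1/p+\varepsilon)n$ contains $K_{p+1}(\omega)$.
\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{Erd}]\label{lem:box}
For all positive integers $t,L$ and all $\rho>0$ there is $M=M(t,L,\rho)$ with the following property. Let $X_1,\dots,X_t$ be finite sets of size at least $M$. Then every subset of $X_1\times\dots\times X_t$ of density at least $\rho$ contains a product $Y_1\times\dots\times Y_t$ of pairwise disjoint $L$-sets.
\end{lemma}

This is usually stated for $t$-uniform hypergraphs, which covers disjoint sets $X_i$ of equal size. For the form above, pass by averaging to $M$-subsets of the $X_i$ on which the density is still at least $\rho$. Treat them as disjoint, find a product of $tL$-sets, and shrink these to disjoint $L$-sets.

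\begin{lemma}[{\bf Farkas' Lemma}, see {\cite[Section 7.3]{Sch}}]\label{lem:farkas}
Let $A$ be an integer matrix and $b$ an integer vector. If $Ax\le b$ has no real solution $x\ge0$, then some integer vector $y\ge0$ satisfies $y^{T}A\ge0$ and $y^{T}b<0$.
\end{lemma}

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $F$ be a function of $t$ independent random variables, and suppose that altering one variable changes $F$ by at most $c$. Then $\Pr(|F-\mathbb EF|\ge\lambda)\le2\exp(-2\lambda^2/(tc^2))$ for all $\lambda>0$.
\end{lemma}

\section{Set-up and proof sketch of Theorem~\ref{thm:bottle}}\label{sec:sketch}

Suppose that Theorem~\ref{thm:bottle} fails for $H$. Then there is a sequence of graphs $G$ satisfying~\eqref{eq:ore} along which
\begin{equation}\label{eq:counter}
m-\nu(G)\to\infty,
\end{equation}
where $\nu(G)$ is the largest size of an $H$-tiling of $G$. In particular $m\to\infty$. We fix this sequence and suppress its index. Sets and vertices are chosen for each member of the sequence, and assertions are made for all sufficiently late members. Asymptotic notation refers to the sequence and is uniform over the vertices concerned. We may pass to subsequences, since this preserves~\eqref{eq:counter}.

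Call a vertex $v$ \emph{high} if $\db(v)\le\omega m$, and \emph{low} otherwise. By~\eqref{eq:ore}, the low vertices form a clique. Call a set $A\subseteq V(G)$ \emph{sparse} if
\[
|A|=(\omega+o(1))m\qquad\text{and}\qquad e(A)=o(m^2).
\]

The natural obstacle to a large tiling is an independent set of more than $\omega m$ vertices, as a copy of $H$ has at most $\omega$ vertices in it. In Section~\ref{sec:sparse} we represent all sparse sets by at most $k$ sets $Z_i$. We then remove $o(m)$ copies of $H$, after which each $Z_i$ holds at most an $\omega/h$ fraction of the remaining vertices, up to an additive constant.

In Section~\ref{sec:weights} we take a maximum tiling of the rest and group the uncovered vertices into $h$-sets. These sets and the vertex sets of the tiles are called blocks. We find constants $a_i\ge0$ such that, for all but $O(1)$ blocks $P$, the sum $\sum_i a_i(|P\cap Z_i|-\omega)$ is nonnegative, and is at least $1$ if $P$ is uncovered. Adding over all blocks shows that only $O(1)$ of them are uncovered. The $a_i$ come from Farkas' Lemma, applied to a sample of the blocks.

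\section{Handling sparse sets}\label{sec:sparse}

\begin{lemma}\label{lem:sparse}
After passing to a subsequence, there are sets $Z_1,\dots,Z_q\subseteq V(G)$, where $0\le q\le k$, and an $H$-tiling $\mathcal T_0$ of size $o(m)$ such that the following hold with $V'=V(G)\setminus V(\mathcal T_0)$ and $m'=|V'|/h$.
\begin{enumerate}[{\rm(i)}]
\item If $A$ is sparse along some subsequence, then along a further subsequence there is $i\in[q]$ such that $d(v,A)\ge m/5$ for all $v\notin Z_i$.
\item $|Z_i\cap V'|-\omega m'\le2\omega$ for all $i\in[q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be sparse. Its low vertices form a clique, so there are $o(m)$ of them. Also, all but $o(m)$ vertices of $A$ have $o(m)$ neighbors in $A$. Deleting $o(m)$ vertices therefore makes $A$ \emph{clean}, by which we mean that
\begin{equation}\label{eq:clean}
\text{every $a\in A$ is high and satisfies }|\Nb(a)\mathbin{\triangle}A|=o(m).
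\end{equation}
Choose a subsequence and pairwise disjoint clean sparse sets $A_1,\dots,A_q$ along it, with $q$ as large as possible. As $q\omega\le h$, we have $q\le k$, and $q=k$ forces $\sigma=\omega$. Put
\[
Z_i=\{v\in V(G): d(v,A_i)\le m/4\}.
\]
For (i), make $A$ clean. By the maximality of $q$, it meets some $A_i$ along a subsequence. Applying~\eqref{eq:clean} to a common vertex gives $|A\mathbin{\triangle}A_i|=o(m)$, and (i) follows.

We turn to (ii). By~\eqref{eq:clean}, $A_i\subseteq Z_i$, and there are $o(m^2)$ nonadjacent pairs between $A_i$ and its complement. Each $z\in Z_i$ has at least $|A_i|-m/4>m/2$ non-neighbors in $A_i$, so $|Z_i\setminus A_i|=o(m)$. Moreover, \eqref{eq:ore} applied to $z$ and one of these non-neighbors gives $\db(z)\le\omega m+o(m)$. Hence
\begin{equation}\label{eq:center}
|\Nb(z)\setminus A_i|\le m/3\qquad\text{for all }z\in Z_i.
\end{equation}
In particular, the sets $Z_i$ are pairwise disjoint. Let $s_i=|Z_i|-\omega m=o(m)$.

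\begin{claim}\label{claim:stars}
If $s_i>2\omega$, then there are $s_i$ disjoint $\omega$-stars with centers in $Z_i$ and leaves in $A_i$.
\end{claim}

\begin{proof}
Otherwise a maximal family of disjoint such stars covers a set $X$ with $|X|\le2\omega s_i=o(m)$. Count the adjacent pairs in $(A_i\setminus X)\times Z_i$. Each vertex of $A_i$ is high, so it has at least $s_i$ neighbors in $Z_i$. Each vertex of $Z_i\setminus X$ has fewer than $\omega$ neighbors in $A_i\setminus X$. Thus
\[
s_i(\omega-o(1))m\le |X|\frac m4+\omega|Z_i|\le\frac{s_i\omega m}2+(\omega^2+o(1))m.
\]
This gives $s_i\le2\omega+o(1)$, which is impossible for an integer $s_i>2\omega$.
\end{proof}

Fix these stars for each $i$ with $s_i>2\omega$. We build $\mathcal T_0$ one copy at a time, and call the current value of $|Z_i\cap V'|-\omega m'$ the \emph{surplus} of $Z_i$. Initially it is $s_i$. A vertex is \emph{available} if it lies in no star and in no copy built so far. Each copy will use up one star, so only $o(m)$ vertices are ever unavailable.

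Suppose that $Z_i$ has surplus greater than $2\omega$. Take an unused star in $Z_i$, with center $z$ and leaf set $U_i$. By~\eqref{eq:clean} and~\eqref{eq:center}, we can successively choose $\omega$-sets $U_j\subseteq A_j\cap N(z)$ of available vertices, for $j\in[q]\setminus\{i\}$, so that $U_1,\dots,U_q$ are completely joined to one another.
\begin{itemize}
\item If $q<k$, put $p=k-1-q$. Let $W$ consist of the available vertices outside $Z_1\cup\dots\cup Z_q$ that are adjacent to $z$ and to all of $U_1\cup\dots\cup U_q$. By~\eqref{eq:clean} and~\eqref{eq:center},
\[
|W|\ge(h-q\omega-1/3-o(1))m\ge(p\omega+1/2)m.
\]
Then $G[W]$ contains $K_{p+1}(\omega)$. This is clear if $p=0$ or if $W$ has at least $k\omega$ low vertices. Otherwise $G[W]$ has average degree at least $|W|-\omega m-k\omega$, and Lemma~\ref{lem:ES} applies. Form a neck from $z$ and $\sigma-1$ vertices of one class of this $K_{p+1}(\omega)$. The other $p$ classes and $U_1,\dots,U_q$ complete a copy of $H$.
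\item If $q=k$, then $h=k\omega$ and the surpluses have sum at most $0$. So some $Z_j$ has negative surplus. Replacing one vertex of $U_j$ by $z$ turns $U_1,\dots,U_k$ into the classes of a copy of $H$ containing the star.
\end{itemize}
Add this copy to $\mathcal T_0$. The surplus of $Z_i$ falls by one. The others do not change, except that in the second case one negative surplus rises by one. Hence we never run out of stars, and when the process stops, (ii) holds.
\end{proof}

\section{Weights on a sample of a maximum tiling}\label{sec:weights}

Take $Z_1,\dots,Z_q$, $\mathcal T_0$, $V'$ and $m'$ from Lemma~\ref{lem:sparse}, and let $\mathcal T$ be a maximum $H$-tiling of $G[V']$. Split the vertices of $V'$ that $\mathcal T$ misses into $h$-sets arbitrarily. Together with the vertex sets of the members of $\mathcal T$, they form a partition $\mathcal P$ of $V'$ into $m'$ \emph{blocks}. Put $g(P)=1$ if the block $P$ comes from $\mathcal T$, and $g(P)=0$ otherwise. The \emph{type} of $P$ is
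\[
\bigl(g(P),\,|P\cap Z_1|,\dots,|P\cap Z_q|\bigr).
\]
There are $O(1)$ types. Pass to a subsequence along which the number of blocks of each type either stays bounded or tends to infinity, and in the latter case call the type \emph{frequent}.

\subsection{The sampling lemma}

For a union $S$ of blocks, define a graph $R$ on $S$ as follows. Keep the edges of $G[S]$ that join different blocks, and \emph{put a loop at every low vertex}. A \emph{clique} of $R$ is a sequence of vertices in which any two terms are adjacent in $R$. Thus low vertices, and only these, may be repeated in a clique.

\begin{lemma}[{\bf Sampling Lemma}]\label{lem:sample}
There are a union $S$ of $t$ blocks, where $t\to\infty$, which includes a block of every frequent type, and a weight function $f\colon S\to[0,1]$, such that the following hold.
\begin{enumerate}[{\rm(S1)}]
\item For all $u,v\in S$, possibly equal, the set $X=\Nb(u)\cap\Nb(v)$ satisfies
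\[
\frac{|X\cap S|}{t}=\frac{|X|}{m}+o(1)\qquad\text{and}\qquad\frac{e(X\cap S)}{t^2}=\frac{e(X)}{m^2}+o(1).
\]
\item $f(P)\le g(P)$ for every block $P\subseteq S$.
\item $\omega f(x_1)+\dots+\omega f(x_{k-1})+\sigma f(x_k)\ge1$ for every clique $(x_1,\dots,x_k)$ of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ tend to infinity slowly; we require $t^2=o(m)$ and one more condition given below. Let $\mathcal X_1,\dots,\mathcal X_t$ be the following families. For each frequent type, one of them consists of the blocks of that type. All the others equal $\mathcal P$. Choose $P_i\in\mathcal X_i$ uniformly and independently, and let $S=P_1\cup\dots\cup P_t$. Number the vertices of every block by $[h]$, so that the sampled vertices are indexed by $[t]\times[h]$.

With probability $1-O(t^2/m)$ the $P_i$ are distinct. Fix two indices in $[t]\times[h]$ and condition on the blocks that supply the corresponding vertices $u,v$. This determines $X$. All but $O(1)$ of the $P_i$ are still independent and uniform in $\mathcal P$, and $|V(G)\setminus V'|=o(m)$. So the left-hand sides in (S1) have expectations $|X|/m+o(1)$ and $e(X)/m^2+o(1)$. Altering one block changes them by $O(1/t)$. By Lemma~\ref{lem:mcd}, a deviation of $t^{-1/3}$ has probability $\exp(-\Omega(t^{1/3}))$, and there are only $(ht)^2$ pairs of indices. Hence at least half of all tuples $(P_1,\dots,P_t)$ are \emph{good}, meaning that their blocks are distinct and satisfy (S1).

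The \emph{pattern} of a good tuple consists of $R$, regarded as a graph on $[t]\times[h]$, and the numbers $g_i=g(P_i)$. The number of patterns is at most some function $\pi(t)$. Conditions (S2) and (S3) form a linear system in $f$ that depends only on the pattern. For a clique $K=(x_1,\dots,x_k)$, let $\ell_K(x)$ be the total coefficient of $f(x)$ in (S3). If the system has no solution $f\ge0$, then Lemma~\ref{lem:farkas} gives nonnegative integers $c_i$ and $\lambda_K$ with
\begin{equation}\label{eq:farkas}
\sum_K\lambda_K\ell_K(x)\le c_i\quad\text{for all }i\in[t],\ x\in\{i\}\times[h],\qquad\text{and}\qquad\sum_K\lambda_K>\sum_ic_ig_i.
\end{equation}
Fix such integers for every possible pattern on $[t]\times[h]$ whose system has no such solution, and let $L(t)\ge1$ bound all the $c_i$. The size of the smallest $\mathcal X_i$ tends to infinity regardless of the choice of $t$. We let $t$ grow so slowly that this size is at least $M\bigl(t,L(t),1/(2\pi(t))\bigr)$. By Lemma~\ref{lem:box}, there are then pairwise disjoint families $\mathcal Y_i\subseteq\mathcal X_i$ of $L(t)$ blocks each, such that all tuples in $\mathcal Y_1\times\dots\times\mathcal Y_t$ are good and have the same pattern.

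If the system of this pattern has a solution $f\ge0$, then $f\le1$ by (S2), and any one of these tuples proves the lemma. Otherwise, select $c_i$ blocks from $\mathcal Y_i$ for each $i$. The \emph{clones} of a vertex $(i,j)$ of the pattern are the $c_i$ vertices numbered $j$ in the blocks selected from $\mathcal Y_i$. Distinct clones of adjacent vertices of $R$ are adjacent in $G$; for a loop, this holds because the low vertices form a clique. So a clique $K$ of length $k$ yields a copy of $H$ from any $\ell_K(x)$ clones of each vertex $x$. By~\eqref{eq:farkas}, the union of the selected blocks contains $\sum_K\lambda_K$ disjoint copies of $H$, while it carries only $\sum_ic_ig_i<\sum_K\lambda_K$ members of $\mathcal T$. This contradicts the choice of $\mathcal T$.
\end{proof}

\subsection{Bounding the leftover vertices}

\begin{proof}[Proof of Theorem~\ref{thm:bottle}]
Take $S$ and $f$ from Lemma~\ref{lem:sample}. For $x\in S$, the set $\Nb_R(x)=S\setminus N_R(x)$ differs from $\Nb(x)\cap S$ in at most $h$ vertices. So (S1) gives
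\begin{equation}\label{eq:high}
|\Nb_R(x)|\le(\omega+o(1))t\qquad\text{for every high }x\in S.
\end{equation}
As $|S|=((k-1)\omega+\sigma)t$, we obtain the following extension property.
\begin{itemize}
\item[(E)] Consider a clique of $R$ of length less than $k$. If it has a low term, it can be extended by repeating that term. If not, at least $(\sigma-o(1))t$ vertices extend it.
\end{itemize}

\medskip
\noindent\textbf{Step 1: A greedy clique.}
Using (E), build a clique $(v_1,\dots,v_k)$ in which each $v_i$ has the least weight among the vertices that extend $(v_1,\dots,v_{i-1})$. Then $f(v_1)\le\dots\le f(v_k)$. Pass to a subsequence along which these weights converge, and define the constants
\[
b=\lim f(v_k),\qquad a_i=b-\lim f(v_i).
\]
Let $a_1\ge\dots\ge a_r$ be the positive ones among the $a_i$, so that $0\le r\le k-1$. A low $v_i$ is still a candidate in the last step, and so has $f(v_i)=f(v_k)$. Hence $v_1,\dots,v_r$ are high.

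For $i\in[r]$ put $B_i=\Nb_R(v_i)$, and for $x\in S$ put
\[
\varphi(x)=b-\sum_{i\in[r]:\,x\in B_i}a_i.
\]
If $x$ lies in no $B_i$, then it was a candidate for $v_{r+1}$, so $f(x)\ge b-o(1)$. If $i$ is the least index with $x\in B_i$, then $x$ was a candidate for $v_i$, so $f(x)\ge b-a_i-o(1)$. Therefore $f(x)\ge\varphi(x)-o(1)$ for all $x\in S$, and $f(x)\ge\varphi(x)+a_r-o(1)$ if $x$ lies in two of the sets $B_i$. Using in turn (S2), this bound, \eqref{eq:high}, and (S3) for $(v_1,\dots,v_k)$, we get
\[
1\ \ge\ \frac{f(S)}t\ \ge\ hb-\sum_{i=1}^ra_i\frac{|B_i|}t-o(1)\ \ge\ hb-\omega\sum_{i=1}^ra_i-o(1)\ \ge\ 1-o(1).
\]
So each of these inequalities is tight up to $o(1)$. It follows that
\begin{equation}\label{eq:tight}
hb-\omega\sum_{i=1}^ra_i=1,
\end{equation}
that $|B_i|=(\omega+o(1))t$ for $i\in[r]$, and that $f-\varphi$ has mean $o(1)$ on $S$. Since $f-\varphi\ge-o(1)$, Markov's inequality gives a set $Y\subseteq S$ with $|S\setminus Y|=o(t)$ on which $f=\varphi+o(1)$. Put $I_i=B_i\cap Y$. The sets $I_1,\dots,I_r$ are pairwise disjoint and have size $(\omega+o(1))t$, and
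\begin{equation}\label{eq:values}
f\le b+o(1)\ \text{ on }Y,\qquad f=b-a_i+o(1)\ \text{ on }I_i\cup\{v_i\}.
\end{equation}

\begin{claim}\label{claim:weight}
Let $J\subseteq[r]$. If vertices $x_i\in I_i\cup\{v_i\}$, for $i\in J$, form a clique of $R$ together with $y\in S$, then
\[
f(y)\ge b-\sum_{i\in[r]\setminus J}a_i-o(1).
\]
\end{claim}

\begin{proof}
We may assume $f(y)\le b$. List the $x_i$ first and then $y$. By (E), this clique can be extended to length $k$ by repeating terms or adding vertices of $Y$. All new terms have weight at most $b+o(1)$. Let $c$ be the coefficient in (S3) of position $|J|+1$, which is occupied by $y$. Then (S3) and~\eqref{eq:values} give
\[
1\le hb-\omega\sum_{i\in J}a_i-c\,(b-f(y))+o(1).
\]
By~\eqref{eq:tight}, this says that $c\,(b-f(y))\le\omega\sum_{i\in[r]\setminus J}a_i+o(1)$. If $|J|<k-1$, then $c=\omega$. If $|J|=k-1$, then $J=[r]$ and the sum is empty. In both cases the claim follows.
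\end{proof}

\medskip
\noindent\textbf{Step 2: The sets $\Nb(v_i)$ are sparse.}
Let $i\in[r]$, and suppose that $x,y\in I_i$, possibly equal, are adjacent in $R$. Neither lies in $B_j$ for $j\in[r]\setminus\{i\}$, so $x$, $y$ and these $v_j$ form a clique. Claim~\ref{claim:weight} with $J=[r]$ gives $f(y)\ge b-o(1)$, contrary to~\eqref{eq:values}. Thus $I_i$ spans no edge and no loop of $R$. In particular its vertices are high, and by~\eqref{eq:high},
\begin{equation}\label{eq:complete}
\text{each vertex of $I_i$ is adjacent in $R$ to all but $o(t)$ vertices of $S\setminus I_i$.}
\end{equation}
The set $\Nb(v_i)\cap S$ differs from $I_i$ in $o(t)$ vertices, and only $O(t)$ edges of $G[S]$ are missing from $R$. So this set has $(\omega+o(1))t$ vertices and spans $o(t^2)$ edges of $G$. By (S1), $\Nb(v_i)$ is sparse.

Apply Lemma~\ref{lem:sparse}(i) for each $i\in[r]$, passing to subsequences. We obtain a fixed index $j(i)\in[q]$ such that every $y\notin Z_{j(i)}$ has at least $m/5$ neighbors in $\Nb(v_i)$. Now (S1), for the pairs $(v_i,v_i)$ and $(v_i,y)$, shows that
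\begin{equation}\label{eq:attached}
\text{each $y\in S\setminus Z_{j(i)}$ is adjacent in $R$ to at least $t/6$ vertices of $I_i$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: Summing over the blocks.}
Let $y\in S$ and $J=\{i\in[r]:y\notin Z_{j(i)}\}$. By~\eqref{eq:complete} and~\eqref{eq:attached}, we can successively choose vertices $x_i\in I_i\cap N_R(y)$, for $i\in J$, that are pairwise adjacent in $R$. Claim~\ref{claim:weight} yields
\[
f(y)\ge b-\sum_{i\in[r]:\,y\in Z_{j(i)}}a_i-o(1).
\]
Sum this over the vertices of a block $P\subseteq S$. By (S2) and~\eqref{eq:tight},
\begin{equation}\label{eq:block}
1-g(P)\le\sum_{i=1}^ra_i\bigl(|P\cap Z_{j(i)}|-\omega\bigr)+o(1).
\end{equation}
Apart from the term $o(1)$, both sides are constants determined by the type of $P$. Every frequent type occurs in $S$. Taking the limit, we see that~\eqref{eq:block} holds \emph{without the error term} for every block of frequent type, whether sampled or not. Only $O(1)$ blocks have other types. Summing over $\mathcal P$ and using Lemma~\ref{lem:sparse}(ii), we conclude that
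\[
m'-|\mathcal T|=\sum_{P\in\mathcal P}(1-g(P))\le\sum_{i=1}^ra_i\bigl(|Z_{j(i)}\cap V'|-\omega m'\bigr)+O(1)\le2\omega\sum_{i=1}^ra_i+O(1).
\]
Since $|\mathcal T_0|=m-m'$, the $H$-tiling $\mathcal T_0\cup\mathcal T$ has $m-O(1)$ members. This contradicts~\eqref{eq:counter}.
\end{proof}

\section{Concluding remarks}

The Ore-type condition costs very little in this argument. It gives~\eqref{eq:center}, and everywhere else we use only that the low vertices form a clique, which the graph $R$ records by its loops.

Because we argue along a sequence of counterexamples, we obtain the existence of $C(H)$, as Theorem~\ref{thm:main} asserts, but no explicit value. For large $n$, the regularity method gives explicit bounds under the minimum degree condition~\cite{SZ} and in the general and balanced cases of~\cite{GGWZ}. We do not know whether sampling can give bounds of comparable size.

\end{document}
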